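\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Nilpotency indices of evolution algebras and addition chains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Kaygorodov, Mart\'{\i}n Gonz\'alez and Viruel conjectured a description of the nilpotency indices of $n$-dimensional evolution algebras in terms of binary digits. We prove that, over every field, the conjecture is true for $n\le 10$ and false for every $n\ge 11$. We also show that the number of indices that occur in dimension $n$ is $2^{n-(1+o(1))n/\log_2 n}$. Both results rest on a comparison of evolution algebras with addition chains.
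\end{abstract}

\maketitle

\section{Introduction}

An \emph{evolution algebra} over a field $F$ is an algebra $E$ with a basis $e_1,\dots,e_n$ such that $e_ie_j=0$ whenever $i\ne j$ \cite{Tian,TV}. Such algebras are commutative but usually not associative. The powers of $E$ are defined by $E^1=E$ and $E^j=\sum_{a+b=j}E^aE^b$ for $j\ge 2$. If some power vanishes then $E$ is \emph{nilpotent}, and the least $j$ with $E^j=0$ is its \emph{nilpotency index} (shortly, index).

The index of an $n$-dimensional nilpotent evolution algebra is at most $2^{n-1}+1$ \cite{CGOT}. The algebras attaining this bound were described in \cite{CLOR}, where algebras of index $2^a+1$ were constructed for smaller $a$ as well. Other indices occur too, because products can cancel, but not every number below the bound is an index.

Let $\lambda(k)=\lfloor\log_2k\rfloor$ and let $\nu(k)$ be the number of nonzero binary digits of $k$. The recent survey \cite{KMV} proposes the following description of all possible indices.

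\begin{conjecture}[{\cite[Conjecture 9]{KMV}}]\label{Cj:Main}
There is an $n$-dimensional evolution algebra of index $k+1$ if and only if either $k=2^a$ with $0\le a\le n-1$, or $\nu(k)\ge 2$ and $\lambda(k)+\nu(k)\le n-1$.
\end{conjecture}

As pointed out in \cite{KMV}, the difficulty with the ``only if'' part is to control the cancellations. In the present paper we control them by means of the supports of the powers $E^j$. This decides the conjecture in every dimension and over every field: it holds if and only if $n\le 10$ (Theorem \ref{Th:Main}). In large dimensions it is far from the truth. It allows $O(1.62^n)$ indices, while their actual number is $2^{n-(1+o(1))n/\log_2n}$ (Theorem \ref{Th:Count}).

Fix $F$ and let $d(k)$ be the least dimension of an evolution algebra over $F$ of index $k+1$. Adjoining a basis vector with zero square does not change the index of a nonzero algebra, so the index $k+1$ occurs in dimension $n$ precisely when $n\ge d(k)$. Conjecture \ref{Cj:Main} thus asserts that $d(2^a)=a+1$ and that $d(k)=\lambda(k)+\nu(k)+1$ for all other $k$. We determine $d(k)$ exactly when $\nu(k)\le 5$ and asymptotically for almost all $k$. We do not obtain a closed formula valid for all $k$.

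In Section \ref{Sc:Chains} we recall the facts about addition chains that we need. In Section \ref{Sc:Construction} we build an evolution algebra from any addition chain, which yields all our upper bounds, including an algebra of dimension $11$ and index $64$ (Example \ref{Ex:63}). Section \ref{Sc:Supports} collects technical properties of supports. Section \ref{Sc:Main} contains the lower bound and the main result. In Section \ref{Sc:Consequences} we turn to large indices. We determine $d(k)-\lambda(k)-1$ up to a constant factor for every $k$ in Subsection \ref{Ss:All}, find the typical value of $d(k)$ in Subsection \ref{Ss:Typical}, and count the indices in Subsection \ref{Ss:Count}.

\section{Addition chains and weights}\label{Sc:Chains}

An \emph{addition chain} for $k$ is a set $W$ of positive integers with least element $1$ and greatest element $k$ in which every element other than $1$ is a sum of two, possibly equal, elements. Its \emph{length} is $|W|-1$, and $\ell(k)$ denotes the least length of an addition chain for $k$. Every element of $W$ is at most twice its predecessor, so $\ell(k)\ge\lambda(k)$.

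The following results are classical. They can be found in \cite[Section 4.6.3]{Knuth}, as Theorems B and C, the corollary of Theorem A, and Theorem E, respectively. Part (iii) is due to Erd\H{o}s \cite{Erdos}.

\begin{theorem}\label{Th:Classical}
\leavevmode
\begin{enumerate}
\item[(i)] If $s\in\{0,1,2\}$ and $\ell(k)\le\lambda(k)+s$, then $\nu(k)\le 2^s$.
\item[(ii)] In an addition chain for $k$ of length $\lambda(k)+s$, at most $3.271s$ of the elements other than $1$ differ from twice their predecessor.
\item[(iii)] For every $\varepsilon>0$ there is $\theta<2$ such that, for all sufficiently large $m$, at most $\theta^m$ integers $k$ satisfy $\lambda(k)=m$ and $\ell(k)\le m+(1-\varepsilon)m/\log_2m$.
\end{enumerate}
\end{theorem}

Let $E$ be a nonzero nilpotent algebra of index $k+1$. An easy induction gives $E^{j+1}\subseteq E^j$ for all $j$. Let
\begin{displaymath}
    m_j=\dim E^j/E^{j+1},
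\end{displaymath}
and call $j$ a \emph{weight} of $E$ if $m_j>0$. The next observation parallels a property of the characteristic sequences that Guterman and Kudryavtsev \cite{GK} used to bound lengths of nonassociative algebras.

\begin{lemma}\label{Lm:Weights}
The weights of $E$ form an addition chain for $k$. If $r$ is its length, then $\dim E\ge m_1+r$.
\end{lemma}
\begin{proof}
Clearly, $k$ is the greatest weight. If $w>1$ is a weight, there are $a$, $b$ with $a+b=w$ and $E^aE^b\not\subseteq E^{w+1}$. Then $E^a\ne E^{a+1}$ and $E^b\ne E^{b+1}$, so $a$ and $b$ are weights. In particular, the least weight is $1$. Finally, $\dim E=\sum_jm_j\ge m_1+r$.
\end{proof}

\section{Evolution algebras from addition chains}\label{Sc:Construction}

Denote by $\circ$ the coordinatewise product on $F^n$. The evolution algebras with the standard basis $e_1,\dots,e_n$ of $F^n$ are precisely the algebras with multiplication
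\begin{equation}\label{Eq:Product}
    uv=A(u\circ v),
\end{equation}
where $A$ is a linear operator on $F^n$. The operator is recovered by $A(e_i)=e_i^2$.

\begin{proposition}\label{Pr:Construction}
Let $W$ be an addition chain for $k$. For every $w\in W\setminus\{1\}$ choose $\alpha(w),\beta(w)\in W$ with $w=\alpha(w)+\beta(w)$ and $\alpha(w)\ge\beta(w)$. Let
\begin{displaymath}
    P=\{\alpha(w):w\in W\setminus\{1\}\},\qquad N=\{w\in W\setminus\{1\}:\alpha(w)>\beta(w)\}.
\end{displaymath}
Then $d(k)\le |P|+|N|+1$.
\end{proposition}
\begin{proof}
Let $P^*=P\cup\{k\}$. Let $E$ be the vector space with basis $\{p_a:a\in P^*\}\cup\{q_w:w\in N\}$, and let $\circ$ refer to this basis. For $a\in W$ let $N_a=\{w\in N:a\in\{\alpha(w),\beta(w)\}\}$ and
\begin{displaymath}
    v_a=\begin{cases}
        p_a+\sum_{w\in N_a}q_w,&\text{if $a\in P^*$,}\\
        \sum_{w\in N_a}q_w,&\text{otherwise.}
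    \end{cases}
\end{displaymath}
Set $v_a=0$ for $a\notin W$. The vectors $v_a$ $(a\in P^*)$ and $q_w$ $(w\in N)$ form another basis of $E$. We can therefore define a linear operator $A$ by
\begin{displaymath}
    A(v_a)=v_{2a}\quad(a\in P^*),\qquad A(q_w)=v_w\quad(w\in N),
\end{displaymath}
and make $E$ into an evolution algebra by \eqref{Eq:Product}.

Let $U_1=E$, and for $j\ge 2$ let $U_j$ be the span of all $v_w$ with $w\ge j$. We claim that $U_iU_j\subseteq U_{i+j}$ for all $i,j\ge 1$.

Let $a,b\in W$ be distinct. If $a+b\in N$ and $\{\alpha(a+b),\beta(a+b)\}=\{a,b\}$, then $v_a\circ v_b=q_{a+b}$ and $v_av_b=v_{a+b}$. Otherwise $v_a\circ v_b=0$. Next, $v_a\circ v_a=v_a$. If $a\in P^*$, this gives $v_av_a=v_{2a}$. If $a\notin P^*$, then every $w\in N_a$ satisfies $a=\beta(w)<\alpha(w)$, hence $w>2a$, and $v_av_a=\sum_{w\in N_a}v_w\in U_{2a}$. This proves the claim for $i,j\ge 2$.

For $a\in W$, the space $Ev_a$ is spanned by the vectors $A(q_w)=v_w$ with $w\in N_a$ and, if $a\in P^*$, by $A(p_a)=v_{2a}-\sum_{w\in N_a}v_w$. All these vectors lie in $U_{a+1}$. Since also $EE\subseteq A(E)\subseteq U_2$, the claim is proved.

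It follows that $E^j\subseteq U_j$ for all $j$, so $E^{k+1}=0$. On the other hand, $v_w=v_{\alpha(w)}v_{\beta(w)}$ for every $w\in W\setminus\{1\}$. By induction, $v_w\in E^w$ for every $w\in W$. Thus $0\ne v_k\in E^k$, and $E$ has index $k+1$.
\end{proof}

The binary expansion of $k$ gives the ``if'' part of Conjecture \ref{Cj:Main}.

\begin{corollary}\label{Cr:Binary}
We have $d(2^a)\le a+1$ for all $a\ge 0$, and $d(k)\le\lambda(k)+\nu(k)+1$ for all $k\ge 1$.
\end{corollary}
\begin{proof}
Obtain $1,2,\dots,2^{\lambda(k)}$ by doubling. If $k=2^a$, this gives $|P|=a$ and $N=\emptyset$. Otherwise, add up the powers of $2$ in the binary expansion of $k$ in increasing order. In each of these $\nu(k)-1$ additions, the larger summand is a power of $2$. Hence $|P|\le\lambda(k)+1$ and $|N|=\nu(k)-1$.
\end{proof}

\begin{example}\label{Ex:63}
Consider the chain $W=\{1,2,3,4,7,14,28,56,63\}$, where $3=2+1$, $7=4+3$, $63=56+7$, and all other steps are doublings. Then $P=\{1,2,4,7,14,28,56\}$ and $N=\{3,7,63\}$. We obtain the following evolution algebra of dimension $11$ and index $64$:
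\begin{displaymath}
\begin{array}{lll}
    p_1^2=p_2+q_3-q_7,\quad& p_{14}^2=p_{28},& q_3^2=q_7,\\[2pt]
    p_2^2=p_4,& p_{28}^2=p_{56}+q_{63},\quad& q_7^2=p_7+q_{63},\\[2pt]
    p_4^2=-p_7-q_{63},& p_{56}^2=-p_{63},& q_{63}^2=p_{63},\\[2pt]
    p_7^2=p_{14}-p_{63},& p_{63}^2=0.&
\end{array}
\end{displaymath}
Conjecture \ref{Cj:Main} would require dimension at least $\lambda(63)+\nu(63)+1=12$.
\end{example}

\section{Supports of powers}\label{Sc:Supports}

Throughout this section, let $E=F^n$ be a nonzero nilpotent evolution algebra of index $k+1$, with multiplication \eqref{Eq:Product}.

\subsection{Measuring the cancellations}

For subspaces $U$, $V$ of $F^n$, let $U\circ V$ be the span of all $u\circ v$ with $u\in U$ and $v\in V$. For $j\ge 2$ let
\begin{displaymath}
    D^j=\sum_{a+b=j}E^a\circ E^b.
\end{displaymath}
Then $F^n=D^2\supseteq D^3\supseteq\cdots$ and $A(D^j)=E^j$. The function
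\begin{displaymath}
    \kappa(j)=\dim D^j-\dim E^j=\dim(D^j\cap\ker A)
\end{displaymath}
therefore satisfies
\begin{equation}\label{Eq:Kappa}
    m_1=\kappa(2)\ge\kappa(3)\ge\cdots.
\end{equation}

\begin{lemma}\label{Lm:Interval}
Every interval $[x,2x)$ contains at most $m_1$ weights.
\end{lemma}
\begin{proof}
Let $a$ be the least weight in the interval, if there is one. The coordinatewise squares of a reduced echelon basis of $E^a$ are linearly independent, as can be seen at the pivot coordinates, and they lie in $D^{2a}$. Hence $\dim E^a\le\dim D^{2a}\le\dim E^{2a}+m_1$. Thus $[a,2a)$ contains at most $m_1$ weights, and these include all weights in $[x,2x)$.
\end{proof}

\subsection{Possible summands}

The \emph{support} $S_a$ of $E^a$ is the set of all $i$ such that some vector of $E^a$ has a nonzero $i$th coordinate. Let $\pi_a$ be the coordinate projection of $F^n$ onto $F^{S_a}=\langle e_i:i\in S_a\rangle$. Note that
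\begin{equation}\label{Eq:Projection}
    E^a\circ U=E^a\circ\pi_a(U)\text{ for every subspace $U$},\qquad E^a\circ F^{S_a}=F^{S_a}.
\end{equation}
For a weight $a$ define
\begin{displaymath}
    c_a=|S_a|-\dim E^a,\qquad B_a=\{b<a:\pi_a(E^b)\ne\pi_a(E^{b+1})\}.
\end{displaymath}
Every element of $B_a$ is a weight. The subspaces $\pi_a(E^b)$ descend from $F^{S_a}$ to $E^a$ as $b$ runs from $1$ to $a$. Hence $|B_a|\le c_a$, and $B_a=\emptyset$ if and only if $c_a=0$.

\begin{lemma}\label{Lm:Supports}
Let $a$ be a weight. Then:
\begin{enumerate}
\item[(i)] $c_a+m_a\le m_1$.
\item[(ii)] If $b$ is the least element of $B_a$, then $F^{S_a}\subseteq D^{a+b}$.
\item[(iii)] If $a'>a$ is a weight, $b<a$ and $b\in B_{a'}$, then $b\in B_a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Eq:Projection}, $F^{S_a}=E^a\circ E\subseteq D^{a+1}$. Therefore $c_a+m_a=|S_a|-\dim E^{a+1}\le\kappa(a+1)\le m_1$, which is (i). In (ii) we have $\pi_a(E^b)=F^{S_a}$, so $E^a\circ E^b=F^{S_a}$ by \eqref{Eq:Projection}. For (iii), $S_{a'}\subseteq S_a$ gives $\pi_{a'}=\pi_{a'}\pi_a$, so $\pi_a(E^b)=\pi_a(E^{b+1})$ would imply $\pi_{a'}(E^b)=\pi_{a'}(E^{b+1})$.
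\end{proof}

Call an element $\gamma$ of an addition chain $W$ \emph{mixed} if $\gamma>1$ and $\gamma/2\notin W$. In particular, we can speak of mixed weights.

\begin{lemma}\label{Lm:Mixed}
Every mixed weight $\gamma$ can be written as $\gamma=\alpha+\beta$, where $\alpha$ is a weight, $\beta\in B_\alpha$ and $E^\alpha\circ E^\beta\not\subseteq D^{\gamma+1}$.
\end{lemma}
\begin{proof}
Since $E^\gamma\ne E^{\gamma+1}$, we have $D^\gamma\ne D^{\gamma+1}$. Choose $\alpha\ge\beta$ with $\alpha+\beta=\gamma$ and $E^\alpha\circ E^\beta\not\subseteq D^{\gamma+1}$. Then $\alpha$ and $\beta$ are weights, and $\alpha>\beta$ because $\gamma$ is mixed. If $\beta\notin B_\alpha$, then \eqref{Eq:Projection} yields $E^\alpha\circ E^\beta=E^\alpha\circ E^{\beta+1}\subseteq D^{\gamma+1}$, a contradiction.
\end{proof}

\begin{corollary}\label{Cr:Lower}
If $k$ is not a power of $2$, then $m_1\ge 2$. Consequently, $d(k)\ge\ell(k)+2$ for such $k$.
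\end{corollary}
\begin{proof}
There is a mixed weight, so $c_\alpha\ge 1$ for some weight $\alpha$ by Lemma \ref{Lm:Mixed}. Now apply Lemmas \ref{Lm:Supports}(i) and \ref{Lm:Weights}.
\end{proof}

\section{Indices with few binary digits}\label{Sc:Main}

In this section we determine $d(k)$ for $\nu(k)\le 5$. The critical case is $m_1=2$.

\subsection{Algebras with two generators}

Let $W$ be an addition chain with mixed elements $\gamma_1<\dots<\gamma_t$. We say that $W$ is \emph{narrow} if there are $\alpha_i,\beta_i\in W$ with $\gamma_i=\alpha_i+\beta_i$ such that:
\begin{enumerate}
\item[(N1)] no interval $[x,2x)$ contains three elements of $W$,
\item[(N2)] $\beta_1<\alpha_1<\beta_2<\alpha_2<\dots<\beta_t<\alpha_t$,
\item[(N3)] $2\alpha_i\in W$ for every $i<t$.
\end{enumerate}

\begin{proposition}\label{Pr:Narrow}
The weights of a nilpotent evolution algebra with $m_1=2$ form a narrow chain.
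\end{proposition}
\begin{proof}
Condition (N1) is Lemma \ref{Lm:Interval}. Let $\gamma=\alpha+\beta$ be a mixed weight, written as in Lemma \ref{Lm:Mixed}. By Lemma \ref{Lm:Supports}(i), $c_\alpha=m_\alpha=1$ and $B_\alpha=\{\beta\}$. Let $a$ be the least weight greater than $\alpha$. Then $E^{\alpha+1}=E^a$ and
\begin{equation}\label{Eq:SupportSize}
    |S_\alpha|=\dim E^{\alpha+1}+2=|S_a|+2-c_a.
\end{equation}
Since $c_a\le 1$, there is $v\in E^\alpha\setminus F^{S_a}$. Then $v\circ v$ lies in $D^{2\alpha}$ and in $F^{S_\alpha}\setminus F^{S_a}$.

We claim that $c_a=0$. Suppose that $c_a=1$, say $B_a=\{b\}$. Either $b=\alpha$, or $b<\alpha$ and then $b=\beta$ by Lemma \ref{Lm:Supports}(iii). In both cases $a+b>\gamma$, so $F^{S_a}\subseteq D^{\gamma+1}$ by Lemma \ref{Lm:Supports}(ii). Also $v\circ v\in D^{\gamma+1}$, because $2\alpha>\gamma$. By \eqref{Eq:SupportSize}, $F^{S_\alpha}$ is spanned by $F^{S_a}$ and $v\circ v$. Hence $E^\alpha\circ E^\beta\subseteq F^{S_\alpha}\subseteq D^{\gamma+1}$, contrary to the choice of $\alpha$ and $\beta$. Thus $c_a=0$ and $B_a=\emptyset$.

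Let $\gamma'=\alpha'+\beta'$ be another mixed weight, also written as in Lemma \ref{Lm:Mixed}. Since $\alpha$ determines $\beta$, we have $\alpha'\ne\alpha$, and we may assume that $\alpha<\alpha'$. Then $\alpha'>a$, as $B_{\alpha'}\ne\emptyset$. Lemma \ref{Lm:Supports}(iii) and $B_a=\emptyset$ now give $\beta'\ge a>\alpha$. In particular, $\gamma<2\alpha<\gamma'$. This proves (N2).

For (N3), we must show in this situation that $2\alpha$ is a weight. By Lemma \ref{Lm:Supports}(ii) and by \eqref{Eq:SupportSize} applied to $\gamma'$,
\begin{displaymath}
    \dim D^{\gamma'}\ge|S_{\alpha'}|=\dim E^{\alpha'+1}+2\ge\dim E^{\gamma'}+2.
\end{displaymath}
Since $2\alpha+1\le\gamma'$, it follows from \eqref{Eq:Kappa} that $\kappa(2\alpha)=\kappa(2\alpha+1)=2$. Every summand of $D^{2\alpha+1}$ has a factor contained in $E^{\alpha+1}=E^a$, so $D^{2\alpha+1}\subseteq F^{S_a}$. Therefore $v\circ v\in D^{2\alpha}\setminus D^{2\alpha+1}$, and $m_{2\alpha}=\dim D^{2\alpha}-\dim D^{2\alpha+1}>0$.
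\end{proof}

\subsection{Short narrow chains}

\begin{lemma}\label{Lm:Short}
Let $W$ be a narrow chain for $k$ of length $\lambda(k)+s$, where $s\le 3$. Then $\nu(k)\le s+1$.
\end{lemma}
\begin{proof}
Repeated halving inside $W$ leads from $k$ to $1$ or to some $\gamma_i$. In the first case $\nu(k)=1$. In the second case, the elements of $W$ up to $\gamma_i$ form a narrow chain for $\gamma_i$ whose value of $s$ is not larger, and $\nu(\gamma_i)=\nu(k)$. We may therefore assume that $t\ge 1$ and $k=\gamma_t$. By induction, $\nu(\gamma_i)\le 2^i$ for all $i$.

For $u\le v$ in $W$ let
\begin{displaymath}
    \Delta(u,v)=2^{|W\cap(u,v]|}\,u/v.
\end{displaymath}
Then $\Delta(u,v)\ge 1$, $\Delta(u,v)\Delta(v,w)=\Delta(u,w)$, and $\Delta(1,k)=2^{\lambda(k)+s}/k\le 2^s$. For $i<t$ we have $\alpha_i<\gamma_i<2\alpha_i\in W$, so $\Delta(\alpha_i,2\alpha_i)\ge 2$. Moreover, $2\alpha_i\le\alpha_{i+1}$ by (N1) and (N2). With $G_i=\Delta(2\alpha_i,\alpha_{i+1})$ and $\Delta(\alpha_t,k)\ge 2\alpha_t/\gamma_t$, we obtain
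\begin{equation}\label{Eq:Defect}
    2^{s-t}\ge\frac{\alpha_t}{\gamma_t}\,G_1\cdots G_{t-1}.
\end{equation}
Since $\alpha_t/\gamma_t>1/2$, this gives $s\ge t$. If $t=1$ or $t<s$, then $\nu(k)\le 2^t\le s+1$. For the rest of the proof suppose that $s=t\in\{2,3\}$. Then \eqref{Eq:Defect} implies $G_i<2$ for every $i<t$.

Fix $i<t$ and let $X=W\cap[\alpha_i,\alpha_{i+1}]$. By (N1), the elements of $X$ below $2\alpha_i$ are $\alpha_i$ and $\gamma_i$. The remaining elements of $X$ are not mixed, so each of them leads to $\alpha_i$ or $\gamma_i$ by halving inside $X$. The set $X$ cannot contain both $2\gamma_i$ and $4\alpha_i$, or else $G_i\ge\Delta(2\alpha_i,4\alpha_i)\ge 2$. This leaves two possibilities, in which $j\ge 1$ and $0\le j'<j$.
\begin{itemize}
\item If $2\gamma_i\notin X$, then $\alpha_{i+1}=2^j\alpha_i$, and $\beta_{i+1}$ is $\gamma_i$ or $2^{j'}\alpha_i$.
\item If $2\gamma_i\in X$, then $\alpha_{i+1}=2^j\gamma_i$, and $\beta_{i+1}$ is $2\alpha_i$ or $2^{j'}\gamma_i$. Here $G_i\ge\Delta(2\alpha_i,2\gamma_i)\ge 2\alpha_i/\gamma_i$.
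\end{itemize}

From now on, $x$, $y$, $z$ denote elements of $\{1/2,1/4,1/8,\dots\}$. Note that $\alpha_1$ and $\beta_1$ are powers of $2$. By the above, we can multiply each pair $(\alpha_i,\gamma_i)$ by an integer power of $2$ to obtain a pair $(a_i,b_i)$, so that $(a_1,b_1)=(1,1+x)$ and each pair arises from the previous pair $(a,b)$ by one of the rules
\begin{displaymath}
\begin{array}{ll}
    \mathrm{A}:\ (a,\ a+yb),\qquad& \mathrm{C}:\ (b/2,\ b/2+ya),\\[2pt]
    \mathrm{B}:\ (a,\ a+ya),& \mathrm{D}:\ (b/2,\ b/2+yb/2).
\end{array}
\end{displaymath}
In all four cases $G_i\ge a_i/a_{i+1}$. Hence \eqref{Eq:Defect} yields $1\ge(a_t/b_t)(1/a_t)$, that is,
\begin{equation}\label{Eq:Large}
    b_t\ge 1.
\end{equation}
The dyadic rational $b_t$ has $\nu(k)$ nonzero binary digits. If it is a sum of $M$ powers of $2$, then $\nu(k)\le M$. If, in addition, these powers are all at most $1/2$, then two of them coincide by \eqref{Eq:Large}, and $\nu(k)\le M-1$.

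For $t=2$, the four rules give
\begin{displaymath}
    b_2=1+y+xy,\quad 1+y,\quad \tfrac12(1+x)+y,\quad \tfrac12(1+x)(1+y).
\end{displaymath}
The preceding remark shows that $\nu(k)\le 3$ in each case.

Let $t=3$. If one of the two rules used is B, then $b_3$ is a sum of at most four powers of $2$. Otherwise $b_3$ appears in the following table. The row indicates the first rule, with parameter $y$, and the column the second rule, with parameter $z$.
\begin{displaymath}
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccc}
    &\mathrm A&\mathrm C&\mathrm D\\
    \hline
    \mathrm A&1+z(1+y+xy)&\frac12(1+y+xy)+z&\frac12(1+y+xy)(1+z)\\
    \mathrm C&\frac12(1+x)(1+z)+yz&\frac14(1+x)(1+2z)+\frac12y&\frac14(1+x+2y)(1+z)\\
    \mathrm D&\frac12(1+x)(1+z+yz)&\frac14(1+x)(1+y+2z)&\frac14(1+x)(1+y)(1+z)
\end{array}
\end{displaymath}
The entries AA and AC are sums of four powers of $2$. The entries CA and CC are sums of five powers of $2$, each at most $1/2$. The entries CD, DC and DD are at most $15/16$ and are excluded by \eqref{Eq:Large}.

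The entries AD and DA agree up to renaming the variables, so it remains to consider
\begin{displaymath}
    2b_3=(1+y+xy)(1+z)\ge 2.
\end{displaymath}
The two factors are at most $7/4$ and $3/2$, which forces $z\ge 1/4$ and $y\ge 1/4$. If $y=z=1/2$, then $2b_3=(9+3x)/4$ has at most four nonzero digits. The only other solutions $(x,y,z)$ are $(\frac12,\frac12,\frac14)$, $(\frac14,\frac12,\frac14)$ and $(\frac12,\frac14,\frac12)$, for which $2b_3$ equals $35/16$, $65/32$ and $33/16$. Thus $\nu(k)\le 4$ in all cases.
\end{proof}

\subsection{The dimensions in which the conjecture holds}

\begin{theorem}\label{Th:Main}
The following statements hold over every field.
\begin{enumerate}
\item[(i)] $d(2^a)=a+1$ for all $a\ge 0$.
\item[(ii)] If $2\le\nu(k)\le 5$, then $d(k)=\lambda(k)+\nu(k)+1$. If $\nu(k)\ge 6$, then $d(k)\ge\lambda(k)+6$.
\item[(iii)] $d(63\cdot 2^a)=a+11$ for all $a\ge 0$.
\end{enumerate}
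In particular, Conjecture \ref{Cj:Main} holds in dimension $n$ if and only if $n\le 10$.
\end{theorem}
\begin{proof}
Part (i) follows from Lemma \ref{Lm:Weights} and Corollary \ref{Cr:Binary}.

For (ii), let $\nu(k)\ge 2$ and let $E$ be an evolution algebra of index $k+1$ and dimension $\lambda(k)+1+e$. In view of Corollary \ref{Cr:Binary}, it suffices to show that $e\le 4$ implies $\nu(k)\le e$. Suppose that $e\le 4$, and let $\lambda(k)+s$ be the length of the chain of weights. Then $e\ge m_1-1+s$ by Lemma \ref{Lm:Weights}, and $m_1\ge 2$ by Corollary \ref{Cr:Lower}. If $m_1=2$, then $s\le 3$, so Proposition \ref{Pr:Narrow} and Lemma \ref{Lm:Short} give $\nu(k)\le s+1\le e$. If $m_1\ge 3$, then $s\le 2$, so Theorem \ref{Th:Classical}(i) gives $\nu(k)\le 2^s\le s+2\le e$.

In (iii), the lower bound comes from (ii). For the upper bound, extend the chain of Example \ref{Ex:63} by $a$ doublings. This adds $a$ elements to $P$ and leaves $N$ unchanged.

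By (i) and (ii), the conjecture can fail only at integers $k$ with $\nu(k)\ge 6$. For these we have $\lambda(k)\ge 5$ and $d(k)\ge 11$. Hence, if $n\le 10$, the index $k+1$ neither occurs nor is predicted to occur in dimension $n$. If $n\ge 11$, let $k=63\cdot 2^{n-11}$. Then the index $k+1$ occurs in dimension $n$ by (iii), although $\lambda(k)+\nu(k)=n$.
\end{proof}

\section{Consequences for large indices}\label{Sc:Consequences}

\subsection{Bounds for every index}\label{Ss:All}

For $k=2^a$ we have $d(k)=\lambda(k)+1$. In general, the excess over $\lambda(k)+1$ is governed by $\ell(k)-\lambda(k)$ rather than by $\nu(k)$.

\begin{corollary}\label{Cr:All}
Let $s=\ell(k)-\lambda(k)$. Then $s\le d(k)-\lambda(k)-1\le 4.271s$.
\end{corollary}
\begin{proof}
The lower bound follows from Lemma \ref{Lm:Weights}. For the upper bound, apply Proposition \ref{Pr:Construction} to a shortest chain for $k$, choosing $\alpha(w)=\beta(w)$ whenever possible. Then $|P|\le\ell(k)$, and $|N|\le 3.271s$ by Theorem \ref{Th:Classical}(ii).
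\end{proof}

\begin{remark}
Sch\"onhage \cite{Sch} proved that $\ell(k)\ge\log_2k+\log_2\nu(k)-2.13$, so the excess is at least $\log_2\nu(k)-2.13$. A logarithmic excess does occur. Let
\begin{displaymath}
    k=2^{2^t}-1=\prod_{0\le i<t}(2^{2^i}+1).
\end{displaymath}
Passing from $a$ to $(2^j+1)a$ by $j$ doublings and one addition contributes $j+1$ elements to $P$ and one element to $N$. Hence $d(k)\le 2^t+2t=\lambda(k)+1+2\log_2\nu(k)$.
\end{remark}

\begin{remark}
The bound of Corollary \ref{Cr:Lower} is not always attained. For instance, $\ell(15)=5$, while $d(15)=8$ by Theorem \ref{Th:Main}. We do not know whether $d(k)$ can depend on the field.
\end{remark}

\subsection{Typical indices}\label{Ss:Typical}

We apply Proposition \ref{Pr:Construction} to the chains of Yao \cite{Yao}, a variant of those of Brauer \cite{Brauer}. They suit our purpose because the larger summand is a power of $2$ in almost every step.

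\begin{lemma}\label{Lm:Yao}
For all positive integers $k$ and $h$ we have $d(k)\le\lambda(k)+\lambda(k)/h+2^{h+2}+3$.
\end{lemma}
\begin{proof}
Write $k=\sum_jk_j2^{hj}$ with $0\le k_j<2^h$. At most $\lambda(k)/h+1$ of the digits $k_j$ are nonzero. For $1\le c<2^h$ let
\begin{displaymath}
    y_c=\sum_{j:\,k_j=c}2^{hj},\qquad z_c=\sum_{c'\ge c}y_{c'},
\end{displaymath}
so that $k=\sum_ccy_c=\sum_cz_c$.

We build a chain in three stages. First we obtain $1,2,\dots,2^{\lambda(k)}$ by doubling. Then we compute each $y_c$ by adding its terms in increasing order. This takes at most $\lambda(k)/h+1$ additions in total, and the larger summand is always a power of $2$. Finally, we compute all $z_c$ and their sum by at most $2^{h+1}$ additions. Throughout, we skip any addition that has a zero summand or whose result is already present. All numbers obtained are at most $k$, and
\begin{displaymath}
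    |P|\le\lambda(k)+1+2^{h+1},\qquad |N|\le\lambda(k)/h+1+2^{h+1}.
\end{displaymath}
Proposition \ref{Pr:Construction} finishes the proof.
\end{proof}

Choosing $h=\lfloor\log_2m-2\log_2\log_2m\rfloor$, we deduce that
\begin{equation}\label{Eq:Upper}
    d(k)\le\lambda(k)+(1+o(1))\frac{m}{\log_2m}\qquad\text{whenever }\lambda(k)\le m,
\end{equation}
where $o(1)$ depends only on $m$ and tends to $0$ as $m\to\infty$.

\begin{theorem}\label{Th:Typical}
As $k\to\infty$ through a suitable set of natural density $1$,
\begin{displaymath}
    d(k)=\log_2k+(1+o(1))\frac{\log_2k}{\log_2\log_2k}.
\end{displaymath}
\end{theorem}
\begin{proof}
The upper bound holds for all $k$, by \eqref{Eq:Upper} with $m=\lambda(k)$. By Theorem \ref{Th:Classical}(iii) and $d(k)>\ell(k)$, for every $\varepsilon>0$ the integers $k$ with $d(k)\le\lambda(k)+(1-\varepsilon)\lambda(k)/\log_2\lambda(k)$ have density $0$. It remains to let $\varepsilon$ tend to $0$ sufficiently slowly.
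\end{proof}

Since $\nu(k)=(\frac12+o(1))\log_2k$ for almost all $k$, the value of $d(k)$ predicted by Conjecture \ref{Cj:Main} is too large for almost all $k$, by a factor tending to $3/2$.

\subsection{The number of indices}\label{Ss:Count}

Let $I(n)$ be the number of distinct indices of $n$-dimensional nilpotent evolution algebras over $F$, that is, the number of $k$ with $d(k)\le n$. Conjecture \ref{Cj:Main} would give $I(n)\le n+\sum_{i+j\le n-2}\binom ij=O(\varphi^n)$, where $\varphi$ is the golden ratio.

\begin{theorem}\label{Th:Count}
Over every field, $\log_2I(n)=n-(1+o(1))\,n/\log_2n$.
\end{theorem}
\begin{proof}
Fix $0<\varepsilon<1/2$ and let $n$ be large. By \eqref{Eq:Upper} with $m=n$, every $k$ with $\lambda(k)\le n-(1+\varepsilon)n/\log_2n$ satisfies $d(k)\le n$. This gives the lower bound.

For the upper bound, let $M=n-(1-2\varepsilon)n/\log_2n$. Fewer than $2^{M+1}$ integers $k$ satisfy $\lambda(k)<M$. If $d(k)\le n$ and $m=\lambda(k)\ge M$, then $m<n$ and
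\begin{displaymath}
    \ell(k)<n\le m+(1-\varepsilon)m/\log_2m.
\end{displaymath}
By Theorem \ref{Th:Classical}(iii), there are at most $n\theta^n$ such integers $k$, for some $\theta<2$ depending only on $\varepsilon$. Therefore $I(n)\le 2^{M+1}+n\theta^n\le 2^{M+2}$ for all sufficiently large $n$.
\end{proof}

\end{document}
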